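\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{The codegree threshold for $K_5$-factors in $3$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{$K_t$-factor} in a $3$-uniform hypergraph is a partition of its vertex set into cliques of order $t$. The hypergraph Hajnal--Szemer\'edi problem asks for the minimum codegree that forces such a factor. The answer was known for $t\le 4$. We settle the next case asymptotically: for $n$ divisible by $5$, the codegree threshold for a $K_5$-factor in an $n$-vertex $3$-graph is $(5/6+o(1))n$. The best previous upper bound was $(6/7+o(1))n$, due to Lo and Markstr\"om.
\end{abstract}

\section{Introduction}
\subsection{Notation}
A \emph{$3$-graph} $G$ on a vertex set $V$ is a family of $3$-subsets of $V$, called \emph{edges}. The other $3$-subsets are \emph{non-edges}. We abbreviate $\{u,v\}$ to $uv$, and similarly for larger sets. The \emph{codegree} of a pair is the number of edges containing it, and $\delta_2(G)$ is the least codegree in $G$. A \emph{clique} is a vertex set containing no non-edge, and a $K_t$ is a clique of order $t$. A vertex $v\notin Q$ \emph{extends} a clique $Q$ if $Q+v$ is a clique. A set $F$ of pairs \emph{hits} a family of sets if every member of the family contains a pair from $F$. For a function $f$ on a set, we write $f(S)=\sum_{s\in S}f(s)$.

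\subsection{The problem}
A \emph{$K_t$-factor} of $G$ is a partition of $V$ into copies of $K_t$. For $t\mid n$, let
\[t_2(n,K_t)=\max\{\delta_2(G):\ |V(G)|=n,\ G\text{ has no $K_t$-factor}\}.\]
For graphs, the Hajnal--Szemer\'edi theorem~\cite{HS} says that minimum degree $(1-1/t)n$ forces a clique factor, and this is sharp. The hypergraph Hajnal--Szemer\'edi problem asks for the corresponding codegree thresholds; see~\cite{LM,DHLP}. We study the smallest open case for $3$-graphs, which is $t=5$.

\subsection{Motivation and related work}
The case $t=3$ concerns perfect matchings. K\"uhn and Osthus~\cite{KO} showed that $t_2(n,K_3)=(1/2+o(1))n$, and R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} found the exact value for large $n$. For $t=4$, Pikhurko~\cite{P} gave a parity construction with codegree $3n/4-O(1)$. Lo and Markstr\"om~\cite{LM} proved that it is asymptotically optimal, and independently Keevash and Mycroft~\cite{KM} obtained the exact result.

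For $t=5$, a general theorem of Lo and Markstr\"om~\cite{LM} gives $t_2(n,K_5)\le(6/7+o(1))n$. Falgas-Ravry and Zhao~\cite{FZ} constructed $3$-graphs of codegree $3n/4-O(1)$ in which some vertex lies in no $K_5$. Combining this with Pikhurko's parity idea gives $t_2(n,K_5)\ge 4n/5-O(1)$, the same constant as for graphs. We know of no better earlier lower bound.

Lang~\cite{L} reduced asymptotic tiling problems to their fractional, integral and covering relaxations. Delcourt, Henderson, Lesgourgues and Postle~\cite{DHLP} recently used this reduction to improve the upper bound on $t_2(n,K_t)$ for large $t$.

\subsection{Results}
\begin{theorem}\label{main}
For $n$ divisible by $5$,
\[\frac{5n}{6}-6\le t_2(n,K_5)\le\Bigl(\frac56+o(1)\Bigr)n.\]
\end{theorem}

Consider weightings of the copies of $K_5$ in $G$ such that the copies containing any given vertex have total weight $1$. Such a weighting is a \emph{fractional $K_5$-factor} if the weights are non-negative. It is an \emph{integral $K_5$-factor} if they are integers, possibly negative. The upper bound in Theorem~\ref{main} comes from the next two results.

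\begin{theorem}\label{integral}
If $n$ is sufficiently large and divisible by $5$, then every $n$-vertex $3$-graph $G$ with $\delta_2(G)>5n/6$ has an integral $K_5$-factor.
\end{theorem}

\begin{theorem}\label{fractional}
Let $N>6$ be real. If $n$ is sufficiently large, then every $n$-vertex $3$-graph $G$ with $\delta_2(G)>(1-1/N)n$ has a fractional $K_5$-factor.
\end{theorem}

Section~\ref{sec:threshold} contains the construction, our tools and the deduction of Theorem~\ref{main}. In Section~\ref{sec:cover} we prove a covering lemma, which we use in Section~\ref{sec:integral} to prove Theorem~\ref{integral}. Theorem~\ref{fractional} is proved in Section~\ref{sec:fractional}, and Section~\ref{sec:end} lists some questions.

\section{The tiling codegree threshold for $K_5$}\label{sec:threshold}
\subsection{Lower bound}
As in~\cite{P}, the obstruction is a set of odd size that meets every $K_5$ evenly. As in~\cite{FZ}, the vertices of this set have a complete multipartite link. The new point is that the link can have five parts.

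\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
Let $V_0$ be a set whose size is odd and within $1$ of $n/6$. Divide the other vertices into $15$ \emph{cells}, as equally as possible, and group them into parts $V_1,\dots,V_5$ of three cells each. For $1\le i\le 4$, label the cells of $V_i$ by the elements of $\mathbb F_3$. Label the cells of $V_5$ by the three perfect matchings of $\{1,2,3,4\}$. Over $\mathbb F_3$, put
\[L_1=x_2+x_3+x_4,\quad L_2=x_1+x_3-x_4,\quad L_3=x_1-x_2+x_4,\quad L_4=x_1+x_2-x_3.\]
Since $L_3=L_2-L_1$ and $L_4=L_2+L_1$, at least one of these forms vanishes at each point of $\mathbb F_3^4$. Let $G$ have the following non-edges:
\begin{itemize}
\item all triples inside $V_0$, and all triples of type $V_0V_iV_i$ with $1\le i\le5$;
\item the triples of type $V_iV_jV_5$ for which $ij$ belongs to the label of the vertex in $V_5$;
\item for $\{i,j,k,\ell\}=\{1,2,3,4\}$, the triples of type $V_iV_jV_k$ whose labels $x_i,x_j,x_k$ satisfy $L_\ell=0$.
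\end{itemize}
A pair meeting two different parts among $V_1,\dots,V_4$ forms non-edges with exactly three cells. Every other pair forms non-edges only with vertices of a single part. Hence $\delta_2(G)\ge 5n/6-6$.

A $K_5$ has at most two vertices in $V_0$. If it had exactly one, its other four vertices would lie in distinct parts. But four such vertices always contain a non-edge: of the second kind if one of them is in $V_5$, and of the third kind otherwise. So every $K_5$ meets $V_0$ evenly, and $G$ has no $K_5$-factor.
\end{proof}

\subsection{Upper bound}
We quote two results. The first is a special case of Lang's theorem; the covering condition in~\cite{L} can be omitted because a fractional factor covers every vertex.

\begin{theorem}[Lang~\cite{L}]\label{lang}
Let $\delta\in[0,1]$. Suppose that for every $\varepsilon>0$ and all large $n$ divisible by $5$, each $n$-vertex $3$-graph with minimum codegree at least $(\delta+\varepsilon)n$ has both a fractional and an integral $K_5$-factor. Then $t_2(n,K_5)\le(\delta+o(1))n$.
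\end{theorem}

The upper bound in Theorem~\ref{main} follows at once from Theorems~\ref{integral}, \ref{fractional} and~\ref{lang}. The second result was obtained by flag algebras, and is the only computer-assisted input to this paper.

\begin{theorem}[Falgas-Ravry and Vaughan~\cite{FV}]\label{turan}
The Tur\'an density of the $3$-graph $K_5$ is less than $0.7696$.
\end{theorem}

Blow-ups of a $K_5$-free $3$-graph are $K_5$-free. So Theorem~\ref{turan} implies that three vertices, drawn independently from any distribution on a $K_5$-free $3$-graph, fail to form an edge with probability greater than $0.23$. We use it in this form.

From now on, $G$ is a $3$-graph on a set $V$ of $n$ vertices with $\delta_2(G)>(1-1/N)n$, where $N\ge 6$ is fixed and $n$ is large. We take $N=6$ in Sections~\ref{sec:cover} and~\ref{sec:integral}. Give $X\subseteq V$ the measure $\mu(X)=N|X|/n$. A vertex $v$ \emph{blocks} a pair $p$ if $v\in p$ or $p+v$ is a non-edge. The set $B(p)$ of vertices blocking $p$ satisfies $\mu(B(p))<1$.

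Given non-negative weights on pairs with total $W>0$, the \emph{load} of a vertex is the total weight of the pairs it blocks. We shall use the inequality
\begin{equation}\label{load}
\int_V \operatorname{load}(v)\,d\mu(v)<W
\end{equation}
throughout. For instance, a clique of order $2$, $3$ or $4$ is extended by some vertex from any set of measure at least $1$, $3$ or $6$, respectively. Thus every clique of order at most $4$ lies in a $K_5$.

Two small configurations will recur. The first is $K_5^-$, a $5$-set with exactly one non-edge. Its \emph{core} is the pair disjoint from the non-edge. Its \emph{standard weighting} gives weight $1$ to the core and $1/2$ to every other pair, for a total of $11/2$. Any set of pairs hitting its three copies of $K_4$ has weight at least $1$. The second is the $3$-graph $J$ on $\{1,\dots,5\}$ with non-edges $123,124,345$.

\begin{lemma}\label{J}
\begin{enumerate}
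\item A $5$-set with no $K_4$ has at least three non-edges, with equality only for $J$.
\item The only set of at most three pairs that hits the edges of $J$ is $\{15,25,34\}$.
\item Two pairs are needed to hit the edges inside a $4$-subset of $J$, except that the pair $34$ hits both edges inside $1234$.
\end{enumerate}
\end{lemma}
\begin{proof}
The complements of the non-edges are pairs that cover the $5$-set. If there are only three, they form a path of length two and a disjoint pair. This gives the first part.

The edges of $J$ are $125,134,135,145,234,235,245$. The pairs $15$ and $25$ lie in three of them, and the other pairs lie in at most two. So by symmetry a hitting set of size at most three contains $15$. It must then hit $134,234,235,245$ with two pairs, which forces $34$ and $25$.

Finally, every $4$-subset other than $1234$ contains three edges, and $1234$ contains $134$ and $234$.
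\end{proof}

\section{Covering a vertex}\label{sec:cover}
\begin{lemma}\label{cover}
If $x\in V$, $U\subseteq V-x$ and $\mu(U)\ge5$, then some $K_5$ consists of $x$ and four vertices of $U$.
\end{lemma}
\begin{proof}
Suppose not. Call $S\subseteq U$ \emph{linked} if $xij$ is an edge for all distinct $i,j\in S$. Then no linked set contains a $K_4$. Since $\mu(U)\ge 5$, we can find a linked $6$-set greedily. Let $m$ be the least number of non-edges in a linked $6$-set. Applying Lemma~\ref{J} to its $5$-subsets gives $m\ge6$.

For a linked set $S$ and $v\in U$, let $M$ be the set of $i\in S$ such that $v$ blocks $xi$. Let $F$ be the set of pairs in $S\setminus M$ blocked by $v$. The set $(S\setminus M)+v$ is linked, so $F$ hits the edges inside $S\setminus M$.

A \emph{certificate of value $\lambda>0$} consists of weights $u_i\ge0$ on the pairs $xi$ and $w_{ij}\ge0$ on the pairs in $S$, with total at most $5\lambda$, such that $u(M)+w(F)\ge\lambda$ for all $v\in U$. By~\eqref{load}, no certificate exists. We shall construct one in every case. Unless stated otherwise, $w_{ij}=1$.

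\medskip\noindent\textbf{Case 1: $m=6$.} Every $5$-subset of a minimising set is a copy of $J$. By Lemma~\ref{J}, we may take the non-edges to be $123,124,345,346,156,256$. Put $u_i=2$ for all $i$, and $w_{12}=w_{34}=w_{56}=2$. By Lemma~\ref{J}, we have $w(F)\ge2$ if $|M|=2$, and $F$ has weight at least $4$ inside each $5$-subset of $S\setminus M$. When $M=\emptyset$, summing over these subsets gives $w(F)\ge6$. This is a certificate of value $6$.

\medskip
Now let $m\ge 7$, and let $S$ be any linked $6$-set with $m$ non-edges. Let $d_i$ and $d_{ij}$ count the non-edges of $S$ containing $i$ and $ij$, and let $r_{ij}$ count those disjoint from $ij$. Then $d_i\le m-3$ and $d_i+d_j=m+d_{ij}-r_{ij}$. Write $F_k$ for the set of pairs of $F$ avoiding $k$. Comparing $S$ with $S-k+v$, and then summing over $k$, gives
\begin{equation}\label{swap}
|F_k|\ge d_k\ \text{ if }M\subseteq\{k\},\qquad\qquad |F|\ge 3m/4\ \text{ if }M=\emptyset .
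\end{equation}

\begin{claim}\label{eps}
Let $\lambda\ge6$, and suppose that $|F|\ge\lambda$ whenever $M=\emptyset$. Then there are no numbers $\varepsilon_i\ge\max\{0,d_i-\lambda\}$ such that $\sum_i\varepsilon_i\le 3m-15-\lambda$ and, for all $i\ne j$,
\[\varepsilon_i+\varepsilon_j\ge c_{ij}:=m-\lambda-3+d_{ij}-\mathbf 1[r_{ij}\ge3].\]
\end{claim}
\begin{proof}
Otherwise put $u_i=\lambda-d_i+\varepsilon_i$. The total weight is at most $5\lambda$, and the hypothesis and~\eqref{swap} deal with $|M|\le 1$. If $M=ij$ then $|F|\ge b$, where $b=2,1,1,0$ for $r_{ij}=1,2,3,4$. The displayed inequality says exactly that $u_i+u_j+b\ge\lambda$. In particular $u_i+u_j\ge\lambda-2$ for all pairs, so $u(M)\ge\frac32(\lambda-2)\ge\lambda$ when $|M|\ge3$. We have a certificate.
\end{proof}

\noindent\textbf{Case 2: $m\ge8$.} Let $\lambda=\max\{7,\lceil 3m/4\rceil\}$. We first show that numbers $\varepsilon_i$ as in the claim exist. For $11\le m\le 20$, take $\varepsilon_i=(\lfloor m/4\rfloor+1)/2$.

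For $m\in\{8,9,10\}$ we have $d_i\le\lambda$. By linear programming duality, it suffices to show that $\sum y_{ij}c_{ij}\le 3m-15-\lambda$ for every extreme fractional matching $y$ on $S$. Such a $y$ consists of vertex-disjoint pairs of weight $1$ and odd cycles with weights $1/2$. Put $p=\sum y_{ij}$ and $D=\sum y_{ij}d_{ij}$. It is enough to have $D\le 2+2p$, $D\le 5+p$ and $D\le 7+p$ for $m=8,9,10$, respectively. Adding up the contributions of the non-edges to $D$ gives the following bounds.
\begin{center}
\begin{tabular}{l|c|c}
support of $y$ & $p$ & upper bound on $D$\\\hline
one pair & $1$ & $4$\\
a triangle & $3/2$ & $m/2+1$\\
two pairs & $2$ & $m-2$\\
a triangle and a pair, or a $5$-cycle & $5/2$ & $m/2+3$\\
two triangles & $3$ & $m/2+2$\\
three pairs & $3$ & $m$
\end{tabular}
\end{center}
For two pairs $12$ and $34$, we used that the four sets $ij56$ with $i\in\{1,2\}$ and $j\in\{3,4\}$ contain at least two non-edges between them. These bounds suffice unless the support is three pairs and $D=m=9$. In that case the three values $r_{ij}$ sum to $9$, so one of them is at least $3$, and the indicator in $c_{ij}$ supplies the missing $1$.

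By Claim~\ref{eps}, some $v$ has $M=\emptyset$ and $|F|<\lambda$. By~\eqref{swap}, this forces $m=8$ and $|F|=6$. So $T=S+v$ is a linked $7$-set with $14$ non-edges. Each of its $6$-subsets has at least $8$, so each vertex lies in exactly $6$.

Redefine $d_{ij}$, $M$ and $F$ relative to $T$. The set $T-ij$ has $2+d_{ij}$ non-edges. Hence, if $M\subseteq ij$, at least $6-d_{ij}$ pairs of $F$ are disjoint from $ij$. Summing gives $|F|\ge6$ when $|M|=1$, and $10|F|\ge84$ when $M=\emptyset$. Start with $u_i=3$, and for each pair with $d_{ij}\ge4$ add $d_{ij}-3$ to one of $u_i,u_j$. This is a certificate of value $9$, provided that we added at most $3$ in total.

The pairs with $d_{ij}\ge4$ are disjoint, since every vertex lies in only six non-edges. If $12,34,56$ were all such pairs, then at most two non-edges would remain for the eight $4$-sets formed by $7$ and one vertex from each pair. This is too few. If $d_{12}=d_{34}=5$, then no further non-edge meets $1234$, and $1356$ is a $K_4$. So we added at most $3$.

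\medskip\noindent\textbf{Case 3: $m=7$.} By Claim~\ref{eps} with $\lambda=6$ and $\varepsilon_i=0$, \emph{every} linked $6$-set with seven non-edges has a pair $ij$ with $d_{ij}-\mathbf 1[r_{ij}\ge3]\ge3$. Call such a pair \emph{critical}. Each of $i$ and $j$ blocks a set of pairs hitting the edges in $S-ij$. Counting non-edges then forces $d_{ij}=3$ and $r_{ij}=2$, and shows that $i$ and $j$ block the same single pair in $S-ij$. Up to labelling, the non-edges are $123,124,345,346$, together with
\[\text{(A)}\ \ 156,\,256,\,356\qquad\text{or}\qquad\text{(B)}\ \ 156,\,356,\,456.\]

Suppose that $S$ has type (A), so $(d_1,\dots,d_6)=(3,3,4,3,4,4)$. If $M\subseteq\{k\}$ and $|F_k|=d_k$, then $S-k+v$ has a critical pair. This has two consequences.
\begin{itemize}
\item \emph{If $k\in\{1,2\}$, then $56\in F$.} Say $k=1$. The three pairs of $F_1$ hit $234,235,236,245,246,456$. So they consist of $23$ and two pairs in $2456$, at least one of which lies in $456$. The only pair that can then lie in three non-edges of $S-1+v$ is $56$, and it does so only if $56\in F$.
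\item \emph{If $k=3$, then $12\in F$ or $56\in F$.} The non-edges of $S-3$ are $124,156,256$. If $56\notin F$, then the critical pair is $vj$, where $j$ lies in exactly one of these. So $j=4$, and $v$ blocks $12$.
\end{itemize}
Take $\lambda=7$, $u=(3,3,2,4,3,3)$ and $w_{12}=w_{56}=2$. These two facts and~\eqref{swap} deal with $|M|=1$, and $|M|\ge3$ is immediate. If $|M|=2$, then either $u(M)\ge6$ and $F\ne\emptyset$, or $M\in\{13,23,35,36\}$ and $S\setminus M$ has only one non-edge, so that $|F|\ge2$.

If $M=\emptyset$, the certificate can fail only when $|F|=6$ and $12,56\notin F$. The degrees of the graph $F$ are then at most $(2,2,1,3,2,2)$, and so equal these numbers. Let $j$ be the neighbour of $3$. Then $F$ contains every pair between $\{1,2\}$ and $\{4,5,6\}$ that avoids $j$. For $j\in\{1,2,4\}$ this contradicts the degrees, and for $j\in\{5,6\}$ the edge $12j$ is not hit. So we have a certificate, and type (A) does not occur.

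Thus every linked $6$-set with seven non-edges has type (B), and so has a $4$-subset with no edge. For such a set $S$, we have $(d_1,\dots,d_6)=(3,2,4,4,4,4)$. Considering $S-k+v$ gives:
\begin{itemize}
\item[$(*)$] if $k\ge3$, $M\subseteq\{k\}$ and $|F_k|=4$, then $F$ contains all three pairs of some non-edge of $S-k$.
\end{itemize}
Take $\lambda=8$, $u=(5,4,3,3,3,3)$ and $w_{13}=w_{14}=w_{34}=w_{56}=2$. For $M=\{1\}$ use~\eqref{swap}, and for $M=\{3\}$ or $\{4\}$ use also $(*)$. For $M=\{2\}$, $\{5\}$ or $\{6\}$, use~\eqref{swap} and the fact that $F$ hits $134$; if $M=\{2\}$ and $|F|=2$, then $F=\{13,14\}$. If $|M|=2$ and $u(M)=7$, then $F\ne\emptyset$. If $|M|=2$ and $u(M)=6$, then either $M=56$ and $F$ hits $134$, or $S\setminus M$ has only one non-edge. All other sets $M$ with $|M|\ge 2$ have $u(M)\ge8$.

If $M=\emptyset$, the certificate can fail only when $|F|=6$, $56\notin F$ and $F$ has exactly one pair in $134$. By symmetry, assume that $14\notin F$. By~\eqref{swap} and $(*)$ with $k=3$, the only pair of $F$ containing $3$ is $13$ or $34$. The same argument with $k=5$ now shows that at most one pair of $F$ contains $5$. But hitting $235$ requires $25$, and hitting $145$ requires $15$ or $45$. So we again have a certificate.
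\end{proof}

\section{Integral factors}\label{sec:integral}
\subsection{Reduction to parity}
\begin{lemma}\label{parity}
There is no partition $V=A\sqcup C$ into non-empty sets such that every $K_5$ has an even number of vertices in $A$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{integral}, assuming Lemma~\ref{parity}]
Suppose that the all-ones vector is not in the subgroup of $\mathbb Z^V$ generated by the copies of $K_5$. Then some $\varphi\colon V\to\mathbb Q/\mathbb Z$ sums to zero on every $K_5$, but not on $V$. Since $5\mid n$, the map $\varphi$ is not constant. The differences of its values generate a non-trivial finite cyclic group, which maps onto $\mathbb Z_p$ for some prime $p$. We obtain a non-constant $\psi\colon V\to\mathbb Z_p$ with the same sum $\sigma$ on every $K_5$. Call its non-empty fibres \emph{classes}.

Every $K_5$ has three vertices in one class. To see this, let $T$ be a $K_5$ meeting at least two classes. Give weight $1$ to its pairs within classes and $1/2$ to the others. Suppose that $v$ has load less than $1$. Then there are $a,b\in T$ with $\psi(a)\ne\psi(b)$ such that $v$ blocks no pair of $T$ except possibly $ab$. Both $T-a+v$ and $T-b+v$ are cliques, so $\psi(a)=\psi(v)=\psi(b)$, a contradiction. By~\eqref{load} the total weight exceeds $6$. So at least three pairs of $T$ lie within classes, which gives the assertion.

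Suppose that there are at least three classes, so $p$ is odd. Call an edge \emph{rainbow} if it meets three classes. A rainbow edge exists. Otherwise the complement of any two classes would have measure less than $1$, and three such complements cover $V$. If a $K_5$ contains a rainbow edge $R$, then its other two vertices have equal values, and these must be $(\sigma-\psi(R))/2$. So the vertices extending $R$ lie in a single class $C$. This class has measure greater than $3$, and hence does not depend on $R$.

Pick $u$ and $v$ from two different classes other than $C$. If $uvy$ were an edge with $y\notin C$, then some $c\in C$ would extend it, and $y$ would extend the rainbow edge $uvc$. Hence $V\setminus C\subseteq B(uv)$ and $\mu(C)>5$. By Lemma~\ref{cover}, each of $u$ and $v$ forms a $K_5$ with four vertices of $C$. This gives $\psi(u)=\psi(v)$, a contradiction.

So there are two classes $X$ and $Y$, with $\mu(Y)\ge3$, and $|T\cap X|$ is constant modulo $p$ as $T$ ranges over the copies of $K_5$. We can greedily find copies of $K_4$ with exactly $0$, $1$ and (if $|X|\ge2$) $2$ vertices in $X$. Extending them gives values of $|T\cap X|$ in $\{0,1\}$, $\{1,2\}$ and $\{2,3\}$, respectively. Hence either $p=2$, or $|X|=1$ and $|T\cap X|=1$ for all $T$. In both cases $|T\cap X|$ has constant parity, so $X$ or $Y$ meets every $K_5$ evenly. This contradicts Lemma~\ref{parity}.
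\end{proof}

\subsection{Excluding a parity obstruction}
\begin{proof}[Proof of Lemma~\ref{parity}]
Suppose that such a partition exists, and let $\alpha=\mu(A)$. Lemma~\ref{cover} gives $\alpha>1$. Call a $K_4$ \emph{even} or \emph{odd} according to the size of its intersection with $A$. Every vertex of $A$ blocks a pair in every even $K_4$, and every vertex of $C$ blocks a pair in every odd $K_4$.

The letters $a$ and $c$ will always denote vertices of $A$ and $C$. For a pair $p$, let $\xi(p)=\mu(B(p)\cap A)$, so that $\mu(B(p)\cap C)<1-\xi(p)$. Put
\[\kappa(aa')=1-\xi(aa'),\qquad X(aa'c)=\xi(ac)+\xi(a'c).\]
A \emph{$(4,1)$-clique} is a $K_5$ of the form $a_1a_2a_3a_4c$. For such a clique, let $Y=\sum_i\xi(a_ic)$, and let $\Sigma$ be the sum of the six values $\kappa(a_ia_j)$. The six values $X(a_ia_jc)$ sum to $3Y$. Every vertex of $A$ blocks some $a_ia_j$, and every vertex of $C$ blocks at least two pairs of the clique. Therefore
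\begin{equation}\label{41}
8-2\alpha+Y<\Sigma\le6-\alpha,\qquad\text{and so}\qquad Y<\alpha-2.
\end{equation}
A $(4,1)$-clique exists. If $\alpha\ge3$, extend a $K_4$ in $A$. Otherwise extend an edge in $A$ by a vertex of $C$, and then extend once more. Hence $\alpha>2$.

If $aa'cc'$ is a $K_4$, then every vertex of $A$ blocks one of its pairs, so
\begin{equation}\label{22}
X(aa'c)+X(aa'c')>\alpha-2+\kappa(aa').
\end{equation}
Next let $aa'c_1c_2c_3$ be a $K_5$, and put $X^*=\sum_iX(aa'c_i)$ and $Z=\sum_{i<j}\xi(c_ic_j)$. Each vertex of $A$ blocks $aa'$ or two other pairs, so $2\alpha\le2\xi(aa')+X^*+Z$. Each vertex of $C$ blocks some $c_ic_j$ or two pairs between $A$ and $C$, so $2(6-\alpha)<12-X^*-2Z$. Eliminating $Z$ gives
\begin{equation}\label{23}
X^*>2\alpha-4+4\kappa(aa').
\end{equation}

\medskip\noindent\textbf{Case 1: $2<\alpha\le3$.} Put $z=3-\alpha$. If a vertex of $A$ extends an edge $aa'c$, then this edge lies in a $(4,1)$-clique, and $X(aa'c)<\alpha-2$. If no vertex of $A$ extends it, then $X(aa'c)\ge\alpha-1+\kappa(aa')$. Fix $c$. The graph of pairs $aa'$ forming an edge with $c$ is connected, since $\alpha>2$. On two intersecting pairs, the values of $X$ differ by less than $1$. So either every edge $aa'c$ is extended from $A$, or none is. Partition $C=C_1\sqcup C_2$ accordingly, and let $\gamma_i=\mu(C_i)$. As $X<2$, any pair in $A$ that is not blocked by all of $C_2$ has $\kappa<z$.

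In a $(4,1)$-clique we have $c\in C_1$. Call one of its pairs $aa'$ \emph{large} if $\kappa(aa')\ge X(aa'c)$. By~\eqref{22}, no vertex of $C_1$ then extends $aa'c$, and so
\begin{equation}\label{large}
\mu(B(aa')\cap C_1)>\gamma_1-2.
\end{equation}
By~\eqref{41}, we have $\Sigma>2+2z+Y>3Y$, so there is a large pair. It is not blocked by all of $C_2$, because~\eqref{large} would then give $\mu(B(aa'))>\mu(C)-2\ge1$. So it has $\kappa<z$. Now~\eqref{large} gives $\gamma_1<2+z$, that is, $\gamma_2>1$. Consequently \emph{every} pair in $A$ has $\kappa<z$.

From $2+2z<\Sigma<6z$ we get $\alpha<5/2$. Moreover, if a $(4,1)$-clique has $k$ large pairs, then $2+2z+Y<kz+3Y$. Since $Y<1-z$, this forces $k\ge5$.

Fix a $(4,1)$-clique $a_1a_2a_3a_4c$. The values of $\xi$ on its ten pairs sum to $6-\Sigma+Y<2\alpha$. So some $a_5\in A$ blocks only one of them, necessarily a pair $a_ia_j$. Thus $a_1\cdots a_5$ is a $K_5^-$, and each of its three copies of $K_4$ forms a $(4,1)$-clique with $c$. Give this $K_5^-$ the standard weighting. The large pairs have total weight at least $2$, and the vertices of $A$ have load at least $1$.

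The pairs blocked by a vertex of $C_2$ hit all nine edges of this $K_5^-$. This takes the core and at least two more pairs, or at least four pairs. (Three non-core pairs would each have to lie in three edges, with no overlap. Each would then contain a core vertex, and two pairs through the same core vertex lie in a common edge.) So the vertices of $C_2$ have load at least $2$. By~\eqref{load} and~\eqref{large},
\[\frac{11}2>\alpha+2\gamma_2+2(\gamma_1-2)=8-\alpha,\]
contradicting $\alpha<5/2$.

\medskip\noindent\textbf{Case 2: $3<\alpha\le7/2$.} Put $t=\alpha-3$. Every edge $aa'c$ now lies in a $(4,1)$-clique, so $X(aa'c)<1+t$. If a vertex of $C$ extends this edge, then~\eqref{23} gives $\kappa(aa')<X(aa'c)/4<3/8$. Otherwise every vertex of $C$ blocks one of its three pairs, so $\kappa(aa')>1-t+X(aa'c)\ge1/2$. Which alternative holds therefore depends only on $aa'$. Call $aa'$ \emph{closed} if the second one does. In that case $X(aa'c)<t$ for every edge $aa'c$.

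Every $(4,1)$-clique has at least two closed pairs. Otherwise $\Sigma\le1+3Y/4$, whereas~\eqref{41} gives $\Sigma>1+Y$. Let $H_c=\{a:\xi(ac)\ge t\}$. If $aa'c$ were an edge with $a,a'\in H_c$, then a $(4,1)$-clique containing it would have at most one closed pair. So $H_c\subseteq B(ac)$ for each $a\in H_c$, and $\mu(H_c)<1$.

It follows that every edge $acc'$ satisfies
\begin{equation}\label{acc}
\xi(ac)+\xi(ac')>t.
\end{equation}
Indeed, otherwise we could choose $a'\in A$ outside $B(ac)\cup B(ac')\cup B(cc')\cup H_c\cup H_{c'}$. Then $aa'cc'$ would be a $K_4$ with $X(aa'c)+X(aa'c')<3t\le1+t$, contrary to~\eqref{22}.

Take a closed pair $aa'$ and let $W=C\setminus B(aa')$, so $\mu(W)>1$. By symmetry, we may assume that $\xi$ attains its minimum over the pairs between $\{a,a'\}$ and $W$ at a pair $ac$. Choose $c'\in W\setminus B(ac)$. By~\eqref{acc},
\[\xi(ac)+\xi(ac')>t>\xi(ac')+\xi(a'c').\]
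Thus $\xi(a'c')<\xi(ac)$, a contradiction.

\medskip\noindent\textbf{Case 3: $\alpha>7/2$.} Choose $a,a'\in A$ and $c,c'\in C$ independently and uniformly. Let $p$ be the probability that $aa'c$ is not an edge. Since $A$ contains no $K_5$, Theorem~\ref{turan} and the codegree condition give $0.23\alpha+p(6-\alpha)\le1+O(1/n)$. Hence $\mu(C)>1$ and
\[p\le\frac{1-0.23\alpha}{6-\alpha}+O(1/n)\le0.078+O(1/n).\]
By Cauchy--Schwarz, the probability $P$ that $aa'c$ and $aa'c'$ are not both edges is at most $1-(1-p)^2<0.15$.

On the other hand, fix $c\ne c'$, and let $A'=A\setminus B(cc')$ and $\beta=\mu(A')>\alpha-1$. Join $a,a'\in A'$ if $aa'cc'$ is a $K_4$. Let $d(a)$ be the measure of the set of non-neighbours of $a$ in $A'$, including $a$. If $a$ and $a'$ are adjacent, then each of their common neighbours blocks $aa'$, so $d(a)+d(a')>\beta-1$. Summing over adjacent pairs gives
\[\int_{A'}(2d-\beta+1)(\beta-d)\,d\mu\ge0.\]
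The integrand is concave in $d$, so the mean of $d$ is at least $(\beta-1)/2$. Averaging over $c$ and $c'$ gives
\[P\ge\frac{(\alpha-1)(\alpha-2)}{2\alpha^2}-O(1/n)\ge\frac{15}{98}-O(1/n)>0.15,\]
a contradiction.
\end{proof}

\section{Fractional factors}\label{sec:fractional}
Now let $N>6$. As in Keevash and Mycroft~\cite{KM}, we apply Farkas' lemma and order the vertices by their dual weights. Tur\'an-type bounds are also used to control the dual weights in~\cite{DHLP}. Here we average six cliques, found in different ways.

Fix an ordering $v_1,\dots,v_n$ of $V$. The \emph{position} of $v_i$ is $N(i-1)/n$. For $\tau\le 6$, the set $V_\tau$ of vertices with position at most $\tau$ has measure in $(\tau,\tau+N/n]$. The vertices with position less than $\tau$ have measure at least $\tau$. A clique has \emph{profile} $(\tau_1,\dots,\tau_k)$ if its vertices can be listed so that the $i$th lies in $V_{\tau_i}$.

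\subsection{Cliques with prescribed profiles}
\begin{lemma}\label{prof1}
There are copies of $K_5$ with profiles $(0,6,6,6,6)$ and $(N/n,\frac12,1,3,\frac{11}2)$.
\end{lemma}
\begin{proof}
Greedily find a clique $Q$ with profile $(0,N/n,1,3)$. It is extended from $V_6$, which gives the first profile. For the second, we may assume that every vertex of $V_{11/2}$ blocks a pair of $Q$. By~\eqref{load}, some $v\in V_{1/2}$ blocks exactly one, so $Q+v$ is a $K_5^-$. The standard weighting shows that a vertex of $V_{11/2}$ extends one of its copies of $K_4$.
\end{proof}

\begin{lemma}\label{prof2}
For some $z\in[0,\frac14]$, there are copies of $K_5$ with profiles $(1,1,\frac94,3,5+z)$ and $(1,1,3,5-2z,5)$.
\end{lemma}
\begin{proof}
Call a vertex set \emph{$W$-good} if its pairs can be weighted, with total $W$, so that every set of pairs hitting its copies of $K_4$ has weight at least $1$. By~\eqref{load}, some vertex of $V_W$ then extends one of these copies. We need three examples.
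\begin{itemize}
\item[(G1)] A $6$-set whose non-edges are two disjoint triples is $5$-good. It contains nine copies of $K_4$, and each pair lies in at most four. So we may give every pair weight $1/3$.
\item[(G2)] A copy of $J$ together with a vertex $x$ lying in no non-edge is $\frac{21}4$-good. Give weight $1/2$ to $34$ and to the five pairs containing $x$, give weight $1/4$ to the rest, and apply Lemma~\ref{J}.
\item[(G3)] Let $P$ be a $4$-set with perfect matchings $P_1,P_2,P_3$. The $7$-set $P+q_1q_2q_3$ with non-edges $q_i+e$, for $e\in P_i$, is $\frac{21}4$-good with all weights $1/4$. Indeed, a hitting set contains a pair from $P$. If it has no pair $q_iq_j$, it needs four more pairs for the cliques $pq_1q_2q_3$ with $p\in P$. If it contains $q_1q_2$, say, consider the four cliques $q_2q_3+e$ with $e\in P_1$ and $q_1q_3+e$ with $e\in P_2$. A pair from $P$ lies in at most one of them, and any other pair in at most two. So again at least four pairs are needed.
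\end{itemize}

If some $K_5$ has profile $(1,1,1,3,5)$, take $z=0$. So assume that every vertex of $V_5$ blocks a pair in every $K_4$ with profile $(1,1,1,3)$. Start with such a $K_4$. By~\eqref{load}, some vertex of $V_1$ blocks exactly one of its pairs, giving a $K_5^-$. Let its core be $xy$ and its non-edge $t_1t_2t_3$. Under the standard weighting, some further vertex of $V_1$ has load exactly $1$, since $5+\frac12=\frac{11}2$. Adding this vertex gives a $K_5$-free $6$-set $S\subseteq V_3$ with at least five vertices in $V_1$.

Up to symmetry, the set of pairs blocked by the last vertex is $\{xy\}$, $\{yt_1,yt_2\}$, $\{yt_1,t_2t_3\}$ or $\{xt_1,yt_2\}$. The first gives (G1), contrary to our assumption. The next two give (G2). The last gives, after relabelling, the configuration $\Delta$ with non-edges
\[q_1p_2p_3,\qquad p_1q_2p_3,\qquad p_1p_2q_3.\]
The copies of $K_4$ in $\Delta$ are $p_iq_1q_2q_3$ and $p_ip_jq_iq_j$. In both (G2) and $\Delta$, at least two pairs are needed to hit the copies of $K_4$. Moreover:
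\begin{itemize}
\item[$(\dagger)$] if $v$ blocks exactly two pairs of $S$ and extends no $K_4$ in $S$, then $S+v$ contains (G1).
\end{itemize}
Indeed, $S+v$ has five non-edges, so some vertex lies in at least three. Deleting it leaves a $K_5$-free $6$-set with at most two non-edges, which must be (G1).

We next find a $K_5$ with profile $(1,1,\frac94,3,\frac{21}4)$. By (G2), we may assume that $S=\Delta$ and that no vertex of $V_{21/4}$ extends a $K_4$ in $S$. Give weight $2/3$ to the pairs $q_iq_j$ and $1/3$ to the others, for a total of $6$. Every vertex of $V_{21/4}$ has load at least $1$. Since $\frac{21}4+\frac13\cdot\frac94=6$, some $v\in V_{9/4}$ has load exactly $1$.

Either $(\dagger)$ applies to $v$, or the blocked pairs are $p_iq_{g(i)}$ for $i=1,2,3$ and some function $g$. If $g$ is the identity, then $S+v$ is (G3). Otherwise write $g(i)=k$, where $\{i,j,k\}=\{1,2,3\}$. The non-edges of $S+v-p_k$ are $p_ip_jq_k$, $vp_iq_k$ and $vp_jq_{g(j)}$. This set contains no $K_5$, so $g(j)\ne k$, and the set is (G2). In each case some vertex of $V_{21/4}$ extends a $K_4$ in $S+v$, as required.

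Let $z\in[0,\frac14]$ be least such that some $K_5$ has profile $(1,1,\frac94,3,5+z)$. If $z=0$, this clique has both required profiles. If $z>0$, then no vertex of position less than $5+z$ extends a $K_4$ in $S$, so each such vertex blocks at least two of the $15$ pairs of $S$. Since $2(5+z)+(5-2z)=15$, some vertex of $V_{5-2z}$ blocks exactly two. Now $(\dagger)$ and (G1) give a $K_5$ with profile $(1,1,3,5-2z,5)$.
\end{proof}

\begin{lemma}\label{prof3}
There are copies of $K_5$ with profiles $(4,4,4,4,\frac{22}5)$ and $(\frac{11}4,\frac{11}4,\frac{11}4,\frac{77}{16},\frac{77}{16})$.
\end{lemma}
\begin{proof}
Let $(a,\ell)$ be $(4,\frac{22}5)$ or $(\frac{11}4,\frac{77}{16})$, and let $D=V_\ell\setminus V_a$. Consider the distribution on $V_\ell$ in which each vertex of $V_a$ is three times as likely as each vertex of $D$. We ignore errors of order $1/n$. The probability $\nu$ of $D$ is $1/31$ in the first case and $1/5$ in the second.

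Draw three vertices independently. The probability that at most one lies in $D$ and they do not form an edge is
\[\Bigl(\frac{1-\nu}{a}\Bigr)^3\iint_{V_a\times V_a}\mu\bigl(B(uv)\cap V_\ell\bigr)\,d\mu(u)\,d\mu(v)\le\frac{(1-\nu)^3}{a}.\]
In the first case, delete all edges with at least two vertices in $D$. The probability of not drawing an edge is then at most
\[\frac{(1-\nu)^3}{4}+3\nu^2(1-\nu)+\nu^3=\frac{6841}{29791}<0.2297.\]
In the second case, delete all edges inside $D$. A pair in $D$ is blocked by at most a $1/a$ proportion of $V_a$. So the probability of not drawing an edge is at most
\[\frac{(1-\nu)^3+3\nu^2(1-\nu)}{11/4}+\nu^3=\frac{63}{275}<0.2291.\]
In each case Theorem~\ref{turan} shows that a $K_5$ survives in $V_\ell$, and it has the required profile.
\end{proof}

\subsection{Averaging the profiles}
\begin{proof}[Proof of Theorem~\ref{fractional}]
Suppose that $G$ has no fractional $K_5$-factor. By Farkas' lemma, there is $f\colon V\to\mathbb R$ with $f(V)<0$ and $f(T)\ge0$ for every copy $T$ of $K_5$. Order $V$ so that $f$ is non-decreasing. For $\tau\in[0,N)$, let $h(\tau)$ be the maximum of $f$ on $V_\tau$. Then $h$ is non-decreasing and $\int_0^Nh=Nf(V)/n<0$. If a $K_5$ has profile $(\tau_1,\dots,\tau_5)$, then $\sum_ih(\tau_i)\ge0$.

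Assign the following weights to the profiles from Lemmas~\ref{prof1}--\ref{prof3}.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|c}
profile & weight\\\hline
$(N/n,\frac12,1,3,\frac{11}2)$ & $\frac12$\\
$(1,1,\frac94,3,5+z)$ & $\frac12-z$\\
$(1,1,3,5-2z,5)$ & $z$\\
$(4,4,4,4,\frac{22}5)$ & $\frac15-\frac z3$\\
$(\frac{11}4,\frac{11}4,\frac{11}4,\frac{77}{16},\frac{77}{16})$ & $\frac z3$\\\hline
$(0,6,6,6,6)$ & $\frac{N-6}5$
\end{tabular}
\end{center}
For each row, put an atom of the given weight at each of its five entries. This defines a measure $\rho$ of total mass $N$ with $\int h\,d\rho\ge0$.

Let $R(\tau)$ be the mass that the first five rows place on $[\tau,\infty)$. At the atoms we have the following values.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|cccccccccc}
$\tau$ & $\frac{11}2$ & $5+z$ & $5$ & $\frac{22}5$ & $4$ & $3$ & $\frac{11}4$ & $\frac94$ & $1$ & $\frac12$\\\hline
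$R(\tau)$ & $\frac12$ & $1-z$ & $1$ & $\frac65+\frac{4z}3$ & $2$ & $3$ & $3+z$ & $\frac72$ & $5$ & $\frac{11}2$
\end{tabular}
\end{center}
In each column $R(\tau)\le6-\tau$, because $z\le\frac14$. The same holds at the two remaining atoms above $N/n$. First, $R(5-2z)\le1+\frac{5z}3\le 1+2z$. Second, $R(\frac{77}{16})$ equals $1+\frac{5z}3$ if $z\le\frac3{32}$ and $1+\frac{2z}3$ otherwise, so it is at most $\frac{19}{16}$. Hence $R(\tau)\le6-\tau$ for all $\tau\in(N/n,6]$.

It follows that $\rho([\tau,\infty))\le N-\tau$ for $N/n<\tau\le N$. For $0<\tau\le N/n$ the same inequality holds when $n$ is large, because of the atom at $0$. So $\rho$ is stochastically dominated by Lebesgue measure on $[0,N]$. As $h$ is non-decreasing,
\[0\le\int h\,d\rho\le\int_0^Nh<0,\]
a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}
Theorem~\ref{main} is asymptotic, and it leaves some natural questions.
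\begin{enumerate}
\item Is $t_2(n,K_5)=5n/6+O(1)$? Theorem~\ref{integral} and our construction show that this is the answer for integral factors.
\item What is the codegree threshold for fractional $K_5$-factors? We have shown only that it is at most $(5/6+o(1))n$.
\item Does codegree $(5/6+o(1))n$ force the cube of a tight Hamilton cycle, that is, a cyclic ordering in which every five consecutive vertices form a clique? Our construction shows that no smaller constant works. Pavez-Sign\'e, Sanhueza-Matamala and Stein~\cite{PSS} proved that $8/9$ suffices.
\end{enumerate}

\end{document}
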